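\documentclass[onecolumn]{autart}

\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\medskip\noindent{\it Proof. }}{\medskip}

\def\col{\operatorname{col}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\TT{\mathbb{T}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}

\begin{document}

\begin{frontmatter}

\title{Robust Regulator Design of General Linear Systems under Arbitrary Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robust output regulation is considered for linear continuous-time systems whose regulation errors and extra measurements are sampled at arbitrary instants. The problem is shown to be solvable if and only if the classical continuous-time conditions hold and the samples hide no non-decaying oscillation of the plant and the exosystem. Necessity holds for all causal regulators. Sufficiency is obtained with one linear regulator that needs no prior information on the sampling. We then derive the exact set of admissible sampling periods and a sharp bound on aperiodic sampling intervals, and show that an arbitrarily small, plant-independent jitter makes every period admissible. For a multi-rate digital regulator with $N$ control updates per sample, the known error bound $O(N^{-1/2})$ is improved to $O(N^{-2})$, and to $O(N^{-r-1})$ for square or nominal plants, where $r\geq1$ is a relative degree. No piecewise constant input attains a better order than the latter. For square plants the leading constant is also optimal, under a generic condition on the zeros.
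\end{abstract}

\end{frontmatter}

\section{Introduction}

In output regulation, a feedback has to drive some errors to zero despite references and disturbances produced by an exosystem. For linear systems with continuous measurements, it is known exactly when this can be done robustly: the plant must be stabilizable, detectable and non-resonant with the exosystem, and the regulator is then built on an internal model \cite{Francis1976,Davison1976}.

With sampled measurements, the errors must also vanish between the samples. For periodic sampling this is achieved by a continuous-time internal model or a generalized hold device \cite{Franklin1986,Lawrence2001}. Robust multi-rate designs are given in \cite{Grasselli1994}, and necessary and sufficient conditions for hybrid control of periodically sampled, parameter-dependent plants in \cite{Grasselli1996}. The starting point of this paper is the work of Wang, Marconi and Kellett \cite{WMK}, where the plant may be detectable only through extra measurements that do not vanish in steady state. Their regulator combines a generalized hold device, a discrete-time internal model and a washout filter. It requires a neutrally stable exosystem and periodic sampling that aliases no two eigenvalues of the plant and the exosystem. For a digital version with $N$ control updates per sample, they bound the asymptotic error by $O(N^{-1/2})$.

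For aperiodic sampling, the regulation results known to us give sufficient conditions, in the form of matrix inequalities for constant-gain regulators. See \cite{Basu2021} for bounded sampling intervals and \cite{Basu2023} for random ones. More is known on estimation. Observability is preserved above a critical sampling density \cite{WangLi2011}, and jitter removes the effect of aliased eigenvalues on intermittent Kalman filtering \cite{Park2013}. For a class of time-varying systems with real spectrum, uniform observability can be tested on eigenspaces \cite{Berkane2026}.

In view of this, we determine for \emph{every} sampling pattern whether robust regulation is possible (Theorem \ref{th-main}). Periodicity, a minimum sampling interval and neutral stability are not assumed, and the plant may be over-actuated. A single regulator works for every pattern for which any causal regulator does. The condition is then made explicit for periodic, aperiodic and jittered sampling (Theorem \ref{th-patterns}). In the last case, the continuous-time conditions alone suffice for every mean sampling period. Finally, we find the exact order of the error of multi-rate digital regulation and, for generic square plants, its exact constant (Theorems \ref{th-upper} and \ref{th-lower}).

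Several tools are borrowed. An observer with one copy of the exosystem per measurement is used in offset-free predictive control \cite{Pannocchia2003,Maeder2010}, and our gain is that of a continuous-discrete Kalman filter \cite{Jazwinski1970} in information form, with forgetting. Testing a sampling set through limits of its translates is an idea of Beurling \cite{Beurling1989}, and Wirtinger's inequality is applied to irregular sampling in \cite{Grochenig1992}. The extremal role of Bernoulli functions is classical in spline theory \cite{Schoenberg1970}.

The problem is formulated in Section \ref{sec-2}, and necessary conditions are given in Section \ref{sec-3}. Section \ref{sec-4} shows that they are sufficient and evaluates them. The multi-rate regulator is treated in Section \ref{sec-5}, followed by an example in Section \ref{sec-6} and conclusions in Section \ref{sec-7}. The longer proofs are in the appendices.

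\section{Problem Statement}
\label{sec-2}

We study the linear system
\begin{equation}\label{plant}
\dot w=Sw\,,\qquad \dot x=Ax+Bu+Pw\,,\qquad y=Cx+Qw\,,
\end{equation}
with $w\in\mathbb{R}^d$, $x\in\mathbb{R}^n$, $u\in\mathbb{R}^m$ and $y=\col(e,y_m)\in\mathbb{R}^q$. Here $e=C_ex+Q_ew\in\mathbb{R}^{q_e}$, $q_e\geq1$, are the regulation errors and $y_m=C_mx+Q_mw\in\mathbb{R}^{q_m}$, $q_m\geq0$, are the extra measurements. The spectrum $\Sigma:=\sigma(S)$ lies in the closed right half-plane.

A \emph{sampling sequence} is a strictly increasing, unbounded sequence $\cT=\{t_k\}_{k\geq0}\subset[0,\infty)$. A \emph{sampling pattern} $\TT$ is any nonempty set of sampling sequences that is invariant under the shifts $\cT\mapsto(\cT-s)\cap[0,\infty)$, $s\geq0$. Examples are
\begin{itemize}
\item $\TT_{\rm per}(T)$, the shifts of $t_k=kT$;
\item $\TT_{\max}(T)$, all sequences with $t_0\leq T$ and $t_{k+1}-t_k\leq T$;
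\item $\TT_{\rm jit}(T,\varepsilon)$, the shifts of $t_k=kT+\varepsilon\sin k$, with $0<\varepsilon<T$.
\end{itemize}
The available data are $\hat y_k=y(t_k)+\nu_k$, where $\nu$ is a measurement noise with $\|\nu\|_\infty:=\sup_k\|\nu_k\|$.

A \emph{regulator} is any map from $(\cT,\{\hat y_k\})$ to locally bounded measurable inputs such that $u(t)$ does not depend on the $\hat y_k$ with $t_k>t$. It may be nonlinear and may know all of $\cT$ in advance. It solves the \emph{robust regulation problem for $\TT$} if the following hold for all $(A,B,C,P,Q)$ in a neighborhood of the nominal matrices and for each $(x(0),w(0))$.
\begin{itemize}
\item[(R1)] For $\nu=0$ and each $\cT\in\TT$, $\|x(t)\|=O(1+\max_{s\leq t}\|w(s)\|)$, and $x(t)\to0$ if $w(0)=0$.
\item[(R2)] For each $\epsilon>0$ there are $t_\epsilon,\delta>0$ such that $\|e(t)\|\leq\epsilon$ whenever $t\geq t_\epsilon$, $\cT\in\TT$ and $\|\nu\|_\infty\leq\delta$.
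\end{itemize}
Thus $e(t)\to0$ without noise, and the convergence is uniform over the pattern and tolerant of small noise.

The first assumption is the continuous-time one.
\begin{assumption}\label{ass-1}
(i) $(A,B)$ is stabilizable and $(A,C)$ is detectable. (ii) The matrix
\begin{equation}\label{rosen}
R(\lambda):=\begin{bmatrix}A-\lambda I&B\\ C_e&0\end{bmatrix}
\end{equation}
has rank $n+q_e$ for all $\lambda\in\Sigma$.
\end{assumption}

To state the second, let $\Lambda:=\Sigma\cup\{\mu\in\sigma(A):\re\mu\geq0\}$ and
\[
E_\mu:=\mathbb{C}^q\ \ \text{for }\mu\in\Sigma\,,\qquad E_\mu:=C\ker(\mu I-A)\ \ \text{for }\mu\in\Lambda\setminus\Sigma\,.
\]
An \emph{oscillation} is a nonzero function of the form
\begin{equation}\label{osc}
f(t)=\sum_{\mu\in\Lambda,\ \re\mu=\gamma}f_\mu e^{\mu t}\,,\qquad f_\mu\in E_\mu\,,
\end{equation}
for some $\gamma\geq0$. A function $f$ is \emph{hidden} by $\TT$ if, for all $\ell,\delta>0$, there is $\cT\in\TT$ with $\|f\|\leq\delta$ on $\cT\cap[0,\ell]$.
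\begin{assumption}\label{ass-2}
No oscillation is hidden by $\TT$.
\end{assumption}

\begin{remark}\rm
Assumption \ref{ass-2} is a PBH test for sampling patterns. It involves no generalized eigenvectors, and only eigenvalues with the same real part interact in it.
\end{remark}

Throughout, signals with jumps are right-continuous, initial values are taken before a possible jump at $t=0$, and $c$ denotes positive constants that may change from line to line.

\section{Necessary Conditions}
\label{sec-3}

Before designing a regulator, we show that neither assumption can be relaxed.

\begin{proposition}\label{prop-1}
If the robust regulation problem for $\TT$ is solvable, then Assumptions \ref{ass-1} and \ref{ass-2} hold. If it is solvable merely for one sequence $\cT$, with $\nu=0$ and (R2) weakened to $e(t)\to0$, then Assumption \ref{ass-1} holds and no oscillation vanishes on all of $\cT$.
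\end{proposition}

The proof is given in Appendix \ref{app-A}. A hidden oscillation produces two nearby plants that deliver the same data but have different errors, so no regulator can serve both.

\section{Robust Regulator Design for Arbitrary Sampling}
\label{sec-4}

\subsection{Regulator Structure}

Let $\Phi_0$ be the companion matrix, with ones on the superdiagonal, of the minimal polynomial of $S$, whose degree is denoted by $d_0$. Set $\Phi:=\Phi_0\otimes I_q$, so that $\ker(\lambda I-\Phi)$ has dimension $q$ for each $\lambda\in\Sigma$. Some of these $q$ copies of the exosystem will generate the steady-state input, and the others will absorb the steady state of $y_m$. To distribute them, define for $\lambda\in\Sigma$
\[
\begin{aligned}
\mathcal{N}_\lambda&:=\{x\in\mathbb{C}^n: Ax=\lambda x,\ C_ex=0\}\,,\\
\mathcal{Z}_\lambda&:=\{a\in\mathbb{C}^m:(\lambda I-A)x=Ba,\ C_ex=0\text{ for some }x\}\,.
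\end{aligned}
\]
Let $\mathcal{Y}_\lambda$ be a complement of $C_m\mathcal{N}_\lambda$ in $\mathbb{C}^{q_m}$ and $\mathcal{U}_\lambda$ a complement of $\mathcal{Z}_\lambda$ in $\mathbb{C}^m$. We make conjugate choices for conjugate $\lambda$, and real choices for real $\lambda$.

Any $\mathcal{U}_\lambda$ will do in this section. For Section \ref{sec-5} we select it as follows. Let
\[
M_j:=C_eA^{j-1}B\,,\qquad \mathcal{V}_j:=\{a\in\mathbb{C}^m:M_ia=0\text{ for }1\leq i<j\}\,.
\]
Extend a basis of $\mathcal{Z}_\lambda$ by as many independent vectors as possible from $\mathcal{V}_{n+1}$, then from $\mathcal{V}_n$, and so on down to $\mathcal{V}_1=\mathbb{C}^m$. Let $\mathcal{U}_\lambda$ be the span of the added vectors. Then
\begin{equation}\label{graded}
\text{the projection onto $\mathcal{U}_\lambda$ along $\mathcal{Z}_\lambda$ maps each $\mathcal{V}_j$ into itself.}
\end{equation}

\begin{lemma}\label{lem-1}
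Suppose Assumption \ref{ass-1} holds. There are real matrices $L,\Gamma_m$ such that $\eta\mapsto(L\eta,\Gamma_m\eta)$ maps $\ker(\lambda I-\Phi)$ bijectively onto $\mathcal{U}_\lambda\times\mathcal{Y}_\lambda$ for each $\lambda\in\Sigma$. With $\Gamma:=\col(0_{q_e\times qd_0},\Gamma_m)$, the pair
\[
\cA:=\begin{bmatrix}A&-BL\\0&\Phi\end{bmatrix},\qquad \cC:=\begin{bmatrix}C&\Gamma\end{bmatrix}
\]
is detectable.
\end{lemma}

\begin{proof}
The kernel of $R(\lambda)$ has dimension $m-q_e$ and projects onto $\mathcal{Z}_\lambda$ with kernel $\mathcal{N}_\lambda\times\{0\}$. Hence $\dim\mathcal{U}_\lambda=q_e+\dim\mathcal{N}_\lambda$. By detectability $C_m$ is injective on $\mathcal{N}_\lambda$, so $\dim\mathcal{Y}_\lambda=q_m-\dim\mathcal{N}_\lambda$. The two dimensions add up to $q$. The eigenspaces of $\Phi$ are independent, so the bijections can be prescribed compatibly with conjugation and extended to real matrices.

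Let $\col(x,\eta)\in\ker(\mu I-\cA)\cap\ker\cC$ with $\re\mu\geq0$. If $\mu\notin\Sigma$, then $\eta=0$. If $\mu\in\Sigma$, then $(\mu I-A)x=-BL\eta$ and $C_ex=0$, so $L\eta\in\mathcal{Z}_\mu\cap\mathcal{U}_\mu=\{0\}$. Thus $x\in\mathcal{N}_\mu$ and $\Gamma_m\eta=-C_mx\in\mathcal{Y}_\mu\cap C_m\mathcal{N}_\mu=\{0\}$, and again $\eta=0$. In both cases $x=0$, as $(A,C)$ is detectable. $\blacksquare$
\end{proof}

For square plants, i.e., $m=q_e$, one can take $\col(L,\Gamma_m)=[I_q\ 0\ \cdots\ 0]$.

Let the columns of $V$ be a real basis of the spectral subspace of $\cA$ for the closed right half-plane, and define $\cA_u,\cC_u$ by $\cA V=V\cA_u$ and $\cC_u=\cC V$. Choose $K$ with $A+BK$ Hurwitz, and give the samples the weights
\[
\rho_0:=1\,,\qquad \rho_k:=\min\{1,t_k-t_{k-1}\}\,.
\]
The regulator is built from the nominal matrices. Its states are $z=\col(\hat x,\eta)\in\mathbb{R}^{n+qd_0}$ and a symmetric matrix $W$, with $W(0)=I$. They flow according to
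\begin{equation}\label{flow}
\dot{\hat x}=(A+BK)\hat x\,,\qquad \dot\eta=\Phi\eta\,,\qquad \dot W=-W-\cA_u^\top W-W\cA_u\,,
\end{equation}
and jump at $t=t_k$ according to
\begin{equation}\label{jump}
W^+=W+\rho_k\cC_u^\top\cC_u\,,\qquad z^+=z+\rho_kV(W^+)^{-1}\cC_u^\top(\hat y_k-\cC z)\,.
\end{equation}
The control law is
\begin{equation}\label{law}
u=v:=K\hat x+L\eta\,.
\end{equation}
This is a generalized hold device that is reset digitally. None of its parameters depends on $\TT$, and it uses no future sampling instant.

\begin{lemma}\label{lem-2}
Suppose Assumptions \ref{ass-1} and \ref{ass-2} hold.
\begin{itemize}
\item[(i)] There are $\ell,\delta>0$ such that, for every $\cT\in\TT$ and every unit vector $\zeta$, some $t_k\leq\ell$ satisfies $\|\cC_ue^{\cA_ut_k}\zeta\|\geq\delta$.
\item[(ii)] There is $c>0$ such that $c^{-1}I\leq W(t)\leq cI$ for all $t\geq0$ and $\cT\in\TT$.
\end{itemize}
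\end{lemma}

\begin{theorem}\label{th-main}
Let $\TT$ be any sampling pattern. The robust regulation problem for $\TT$ is solvable if and only if Assumptions \ref{ass-1} and \ref{ass-2} hold, and it is then solved by (\ref{flow})--(\ref{law}). More precisely, there is then $\alpha>0$ such that, for every $(A,B,C)$ in a neighborhood of the nominal triplet and every $(P,Q)$, there are a matrix $\Pi$ and $c>0$ with
\begin{equation}\label{estimate}
\|x(t)-\Pi w(t)\|+\|e(t)\|\leq c\,e^{-\alpha t}\|\col(x(0),z(0),w(0))\|+c\,\|\nu\|_\infty
\end{equation}
for all $\cT\in\TT$ and $t\geq0$.
\end{theorem}

Lemma \ref{lem-2} and Theorem \ref{th-main} are proved in Appendices \ref{app-B} and \ref{app-C}.

\begin{remark}\rm
When $m>q_e$, it is not always possible to wash out all of $y_m$. The plant $\dot x_1=u_1$, $\dot x_2=u_2$, $e=x_1$, $y_m=x_2$ with $S=0$ meets the assumptions of \cite{WMK}. A filter that blocks constants in $y_m$ makes $x_2$ undetectable, so \cite[Lemma 4]{WMK} does not hold for this plant. Here it is covered by $\mathcal{U}_0=\mathbb{C}^2$ and $\mathcal{Y}_0=\{0\}$.
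\end{remark}

\subsection{About Assumption \ref{ass-2}}

We now evaluate the condition for the three patterns of Section \ref{sec-2}. Let $\omega^\ast:=\max_{\mu\in\Lambda}|\im\mu|$.

\begin{theorem}\label{th-patterns}
Suppose Assumption \ref{ass-1} holds, and let $T>0$.
\begin{itemize}
\item[(i)] The problem for $\TT_{\rm per}(T)$ is solvable if and only if $(e^{AT},C)$ is detectable in discrete time and
\begin{equation}\label{alias}
\mu-\lambda\neq 2\pi\ii k/T\qquad\text{for all }\lambda\in\Sigma,\ \mu\in\Lambda,\ k\in\mathbb{Z}\setminus\{0\}\,.
\end{equation}
\item[(ii)] The problem for $\TT_{\max}(T)$ is solvable if and only if no oscillation has a zero in every interval $[s,s+T]$, $s\geq0$. This is the case if $T\omega^\ast<\pi$. If $q=1$, or if the maximum defining $\omega^\ast$ is attained in $\Sigma$, then $T\omega^\ast<\pi$ is also necessary.
\item[(iii)] The problem for $\TT_{\rm jit}(T,\varepsilon)$ is solvable for every $\varepsilon\in(0,T)$.
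\end{itemize}
In (i) and (ii), the conditions remain necessary if $\nu=0$ and (R2) is weakened to $e(t)\to0$ for each $\cT$.
\end{theorem}

\begin{proof}
By Theorem \ref{th-main} we only have to test Assumption \ref{ass-2}.

\emph{Proof of (i).} If $f$ is hidden, then by compactness $f(\tau+kT)=0$ for some $\tau\in[0,T]$ and all $k\geq0$. Translates of oscillations are oscillations. Hence Assumption \ref{ass-2} fails exactly when an oscillation vanishes at all $kT$. Distinct geometric sequences are independent, so this means that for some $\zeta$ with $|\zeta|\geq1$ the family of subspaces $\{E_\mu:\mu\in\Lambda,\ e^{\mu T}=\zeta\}$ is dependent.

Each $E_\mu$ is nonzero, by detectability. If (\ref{alias}) fails, one family has $\mathbb{C}^q$ and a second subspace as members, and is dependent. If (\ref{alias}) holds, each family involving a point of $\Sigma$ has one member. Moreover, $\ker(\zeta I-e^{AT})$ is the direct sum of the $\ker(\mu I-A)$ with $e^{\mu T}=\zeta$, and $C$ is injective on each summand. Independence of all families is then the PBH test for $(e^{AT},C)$.

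\emph{Proof of (ii).} Each $\cT\in\TT_{\max}(T)$ meets each $[s,s+T]$, so a hidden oscillation has a zero in each such interval. Conversely, if an oscillation has this property, its zeros, which are isolated, form a sequence in $\TT_{\max}(T)$. This proves the criterion.

Let $f$ be such an oscillation and $g=e^{-\gamma t}f$. Between consecutive zeros, Wirtinger's inequality gives $\int\|g\|^2\leq(T/\pi)^2\int\|\dot g\|^2$. Averaging over $[0,\infty)$ yields $\sum\|f_\mu\|^2\leq(T\omega^\ast/\pi)^2\sum\|f_\mu\|^2$, so $T\omega^\ast\geq\pi$. In the two special cases there is $\mu\in\Lambda$ with $\im\mu=\omega^\ast$ and $E_\mu=E_{\bar\mu}=\mathbb{C}^q$. If $T\omega^\ast\geq\pi$, then $f_0(e^{\mu t}-e^{\bar\mu t})$, $f_0\neq0$, violates the criterion.

In (i) and (ii) the obstruction is an oscillation that vanishes on a whole sequence of the pattern. The last claim of the theorem thus follows from Proposition \ref{prop-1}.

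\emph{Proof of (iii).} Suppose an oscillation $f$ is hidden. There are $s_j\geq0$ with $\|f(t_k-s_j)\|\leq1/j$ whenever $t_k-s_j\in[0,j]$. Let $k_j$ be the first index with $t_{k_j}\geq s_j$. Along a subsequence, $k_jT-s_j\to\tau$ and $e^{\ii k_j}\to\zeta_0$. Writing $\zeta_k=\zeta_0e^{\ii k}$, we get $f(\tau+kT+\varepsilon\im\zeta_k)=0$ for all $k\geq0$. After the factor $e^{\gamma t}$ is removed, this reads
\[
\sum_\omega c_\omega e^{\ii\omega Tk}F_\omega(\zeta_k)=0\,,\qquad F_\omega(\zeta):=\exp\big(\varepsilon\omega(\zeta-\zeta^{-1})/2\big)\,,
\]
with finitely many distinct real $\omega$ and nonzero vectors $c_\omega$.

Fix one frequency $\omega_0$, and let $\mathcal{I}$ be the set of those $\omega$ for which $e^{\ii(\omega-\omega_0)T}=e^{\ii n_\omega}$ with an integer $n_\omega$. Multiply the identity by $e^{-\ii\omega_0Tk}\zeta_k^{-l}$, $l\in\mathbb{Z}$, and average over $k$. The Laurent series of $F_\omega$ converges uniformly on the unit circle, so it can be averaged termwise. The frequencies outside $\mathcal{I}$ contribute zero. As $e^{\ii}$ is not a root of unity, those in $\mathcal{I}$ contribute the $l$-th Laurent coefficient of
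\[
\sum_{\omega\in\mathcal{I}}c_\omega(\zeta/\zeta_0)^{n_\omega}F_\omega(\zeta)\,.
\]
This function therefore vanishes on $\mathbb{C}\setminus\{0\}$. That is impossible, because the term with the largest $\omega$ dominates as $\zeta\to+\infty$. $\blacksquare$
\end{proof}

\begin{remark}\rm
Part (i) is the part closest to \cite{Grasselli1996,WMK}. It admits periods that are excluded in \cite{WMK}. An instance is $T=\pi$ for $\dot x_1=x_2$, $\dot x_2=-x_1+u$, $e=x_1-w$, $y_m=x_2$, $S=0$. As for part (ii), the example in \cite{Basu2021} has a Hurwitz plant and $\Sigma=\{\pm\ii\}$, and the constant-gain pre-processing design there is reported feasible for sampling intervals up to $0.3$. The exact limit over all regulators is $\pi$.
\end{remark}

\section{Multi-Rate Digital Regulator}
\label{sec-5}

In this section $S$ is neutrally stable, so that $w(t)=\sum_{\lambda\in\Sigma}w_\lambda e^{\lambda t}$ with imaginary $\lambda$, and $\nu=0$. We keep (\ref{flow})--(\ref{jump}) and replace (\ref{law}) by a zero-order hold of period $h$,
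\begin{equation}\label{hold}
u(t)=v(lh)\qquad\text{for }t\in[lh,(l+1)h),\ l\in\mathbb{N}\,.
\end{equation}
Since (\ref{flow}) can be propagated by matrix exponentials, this regulator is purely digital. Periodic sampling with $h=T/N$ is the setting of \cite{WMK}.

From now on, $A,B,C,P,Q$, $M_j$ and $R$ refer to the actual plant, except inside the regulator. Constants in $O(\cdot)$ may depend on this plant and on $w(0)$, but not on $h$, $t$ or $\cT$. A \emph{steady-state input} is a real signal $u_{ss}=\sum_{\lambda\in\Sigma}u_\lambda e^{\lambda t}$ such that
\begin{equation}\label{ss}
(\lambda I-A)x_\lambda=Bu_\lambda+Pw_\lambda\,,\qquad C_ex_\lambda+Q_ew_\lambda=0
\end{equation}
for some $x_\lambda$. Define
\[
r:=\sup\{j\geq1:\text{ some steady-state input has }M_i\dot u_{ss}\equiv0\text{ for }1\leq i<j\}\,.
\]
For $m=q_e=1$ and non-constant $u_{ss}$, this is the relative degree from $u$ to $e$. For finite $r$, let
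\[
\phi_r(\tau):=\sum_{k\neq0}\frac{e^{2\pi\ii k\tau}}{(2\pi\ii k)^{r+1}}\,,\qquad \beta_r:=\frac{\max\phi_r-\min\phi_r}{2}\,.
\]
On $[0,1]$, $-(r+1)!\,\phi_r$ is the Bernoulli polynomial of degree $r+1$. In particular $\beta_1=1/16$ and $\beta_2=\sqrt3/216$.

\begin{theorem}\label{th-upper}
Suppose Assumptions \ref{ass-1} and \ref{ass-2} hold. There are $h^\ast>0$ and a neighborhood of the nominal triplet such that, for all $h\leq h^\ast$, all $(A,B,C)$ in this neighborhood, all $(P,Q)$ and all $\cT\in\TT$, the regulator (\ref{flow}), (\ref{jump}), (\ref{hold}) has the following properties.
\begin{itemize}
\item[(i)] The closed-loop trajectories are bounded and $\limsup_{t\to\infty}\|e(t)\|=O(h^2)$.
\item[(ii)] Let $\cT\subset h(\theta+\mathbb{N})$ for some $\theta\in[0,1)$, and let either $m=q_e$ or $(A,B,C)$ be nominal. Then $e-e_{ss}\to0$ exponentially, where $e_{ss}=0$ if $r=\infty$, and otherwise
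\begin{equation}\label{ripple}
e_{ss}(t)=h^{r+1}\big[\phi_r(t/h)-\phi_r(\theta)\big]M_r\dot u_{ss}(t)+O(h^{r+2})
\end{equation}
for a steady-state input $u_{ss}$ that does not depend on $h$.
\end{itemize}
\end{theorem}

To show that (\ref{ripple}) is optimal, let $\mathcal{E}(h)$ be the infimum of $\limsup_{t\to\infty}\|e(t)\|$ over all bounded solutions $(x,u)$ of (\ref{plant}) with $u$ constant on each $[lh,(l+1)h)$. Such inputs may be chosen with full knowledge of the plant and of $w$.

\begin{theorem}\label{th-lower}
Suppose the actual plant satisfies Assumption \ref{ass-1}.(ii) and $r<\infty$.
\begin{itemize}
\item[(i)] There is $c>0$ such that $\mathcal{E}(h)\geq c\,h^{r+1}$ for all small $h$.
\item[(ii)] If $m=q_e$ and $R(s)$ is nonsingular whenever $s$ is a sum of an odd number of points of $\Sigma$, repetitions allowed, then
\begin{equation}\label{constant}
\liminf_{h\to0}h^{-r-1}\mathcal{E}(h)\geq\beta_r\sup_t\|M_r\dot u_{ss}(t)\|\,,
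\end{equation}
where $u_{ss}$ is the unique steady-state input.
\end{itemize}
\end{theorem}

The proofs are given in Appendices \ref{app-D} and \ref{app-E}.

\begin{remark}\rm
For $t_k=kT+\theta h$ and $h=T/N$, these results replace the bound $O(N^{-1/2})$ of \cite[Theorem 3]{WMK} by $O(N^{-2})$ in all cases, and by the exact order $N^{-r-1}$ for square or nominal plants. If the offset between the two clocks is chosen so that $\phi_r(\theta)=(\max\phi_r+\min\phi_r)/2$, then (\ref{ripple}) attains the constant in (\ref{constant}). For even $r$ the function $\phi_r$ is odd, and $\theta=0$ is such a choice.
\end{remark}

\section{An Example}
\label{sec-6}

We revisit the linearized inverted pendulum on a cart of \cite[Section 6]{WMK}. With the parameters used there, $\Sigma=\{\pm5\ii\}$, $e=x_3$, $y_m=x_1$ and
\[
A=\begin{bmatrix}0&1&0&0\\0&0&49/5&0\\0&0&0&1\\0&4/3&490/3&-2/5\end{bmatrix},\qquad B=\begin{bmatrix}0\\0\\0\\-20/3\end{bmatrix}.
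\]
The plant is controllable and observable from $y$, and $\det R(s)$ is a nonzero multiple of $s^2$. Thus Assumption \ref{ass-1} holds. The characteristic polynomial of $A$ is $s\,(s^3+\frac25s^2-\frac{490}{3}s-\frac{196}{15})$. The cubic factor has a positive root. Its other two roots have negative sum and positive product, so they lie in the open left half-plane. Hence $\omega^\ast=5$, and $(e^{AT},C)$ is detectable for all $T$.

By Theorem \ref{th-patterns}, robust regulation with period $T$ is possible exactly when $T$ is not a multiple of $\pi/5$. It is possible for all sequences with intervals at most $T$ exactly when $T<\pi/5$. With the jitter $\varepsilon\sin k$ it is possible for every $T$.

For the digital regulator we have $M_1=0$ and $M_2=-20/3$. If the sinusoid $u_{ss}$ has amplitude $U>0$, then $r=2$. Odd sums of points of $\Sigma$ are nonzero, so Theorem \ref{th-lower}.(ii) applies. For an admissible period $T$ and $\theta=0$, the asymptotic peak error is
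\[
\frac{25\sqrt3}{162}\,U\Big(\frac TN\Big)^3+O(N^{-4})\,,
\]
and no input updated with period $T/N$ and giving bounded trajectories improves the leading term.

\section{Conclusion}
\label{sec-7}

A necessary and sufficient condition for robust output regulation of linear systems has been obtained for arbitrary sampling patterns, together with one regulator that succeeds whenever the condition holds. Its digital version has an error of optimal order for square plants and for nominal over-actuated plants.

Three questions are not settled here. The optimal constant in Section \ref{sec-5} is identified only under the hypotheses of Theorem \ref{th-lower}.(ii). For perturbed over-actuated plants we guarantee only $O(h^2)$, which Theorem \ref{th-lower} shows to be optimal when $r=1$. Finally, if $q>1$ and the frequency $\omega^\ast$ belongs to the plant alone, the largest sampling interval is characterized by Theorem \ref{th-patterns}.(ii) but is not given in closed form.

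\appendix

\section{Proof of Proposition \ref{prop-1}}
\label{app-A}

\emph{Assumption \ref{ass-1}.(i).} Let $w=0$ and $\re\mu\geq0$. If $a\neq0$, $a^\ast A=\mu a^\ast$ and $a^\ast B=0$, then $a^\ast x(t)=e^{\mu t}a^\ast x(0)$, which contradicts (R1) for a suitable $x(0)$. If $x_\mu$ is an eigenvector of $A$ for $\mu$ with $Cx_\mu=0$, scale it so that $\re x_\mu\neq0$. The initial states $0$ and $\re x_\mu$ give the same data, hence the same input. The two states differ by $\re(x_\mu e^{\mu t})$, which does not tend to zero. This also contradicts (R1).

\emph{Assumption \ref{ass-1}.(ii).} Suppose $[a^\ast\ b^\ast]R(\lambda)=0$ with $\lambda\in\Sigma$ and $(a,b)\neq0$. Let $w=\re(w_\lambda e^{\lambda t})$, where $w_\lambda$ is an eigenvector of $S$, real if $\lambda$ is real. After an arbitrarily small real perturbation of $(P,Q_e)$ we have $(a^\ast P+b^\ast Q_e)w_\lambda\neq0$. For any input,
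\[
\frac{\rm d}{{\rm d}t}\big(e^{-\lambda t}a^\ast x\big)=e^{-\lambda t}\big[(a^\ast P+b^\ast Q_e)w-b^\ast e(t)\big]\,.
\]
Since $e(t)\to0$, the right-hand side has a nonzero time average. Thus $|a^\ast x(t)|$ grows like $te^{t\re\lambda}$, whereas $\|w(t)\|=O(e^{t\re\lambda})$. This contradicts (R1). So far only one sequence, $\nu=0$ and $e(t)\to0$ have been used.

\emph{Assumption \ref{ass-2}.} Let $f$ be a hidden oscillation. Its real and imaginary parts are hidden, and each is zero or an oscillation, so we may assume $f$ real. Separating the terms of (\ref{osc}) outside and inside $\Sigma$, write $f=Cx_f+\sum_{\lambda\in\Sigma}f_\lambda e^{\lambda t}$, where $x_f$ is a real solution of $\dot x_f=Ax_f$. Fix a real signal $w=\sum_{\lambda\in\Sigma}w_\lambda e^{\lambda t}$ with nonzero eigenvectors $w_\lambda$ of $S$. These are independent, so some real matrix $\Delta$ satisfies $\Delta w_\lambda=f_\lambda$ for all $\lambda$. Hence $f=Cx_f+\Delta w$.

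Choose a real matrix $J$ close to $I_q$ such that $f_e$, the vector of the first $q_e$ entries of $Jf$, is not identically zero. For small $\kappa>0$, both plants
\[
\begin{array}{ll}
(A,B,JC,P,JQ)\,,&\quad x(0)=0\,,\\
(A,B,JC,P,J(Q+\kappa\Delta))\,,&\quad x(0)=\kappa x_f(0)\,,
\end{array}
\]
lie in the given neighborhood. Under a common input, their outputs differ by $\kappa Jf$ and their errors by $\kappa f_e$. As $f_e$ is $e^{\gamma t}$ times a nonzero trigonometric polynomial, $\limsup_{t\to\infty}\|\kappa f_e(t)\|>2\epsilon$ for some $\epsilon>0$.

Let $t_\epsilon,\delta$ satisfy (R2) for both plants. Choose $\ell\geq t_\epsilon$ with $\|\kappa f_e(\ell)\|>2\epsilon$, and then $\cT\in\TT$ with $\|\kappa Jf\|\leq\delta$ on $\cT\cap[0,\ell]$. Run the second plant without noise, and the first with $\nu_k=\kappa Jf(t_k)$ for $t_k\leq\ell$ and $\nu_k=0$ afterwards. By induction on $k$, the data and the inputs coincide on $[0,\ell]$. The errors at time $\ell$ then differ by more than $2\epsilon$, which contradicts (R2).

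If $f$ vanishes on all of $\cT$, the two noise-free runs have the same input for all time, so their errors cannot both tend to zero. $\blacksquare$

\section{Proof of Lemma \ref{lem-2}}
\label{app-B}

\emph{Proof of (i).} Let $\mathcal{H}$ be the set of complex vectors $\zeta$ for which $t\mapsto\cC_ue^{\cA_ut}\zeta$ is hidden. This set is closed and invariant under scalar multiplication. As $\TT$ is shift invariant, it is also invariant under $e^{\cA_us}$, $s\geq0$.

If (i) fails, there are unit vectors $\zeta_j$ and $\cT_j\in\TT$ with $\|\cC_ue^{\cA_ut}\zeta_j\|\leq1/j$ on $\cT_j\cap[0,j]$. Any limit point $\zeta$ of the $\zeta_j$ is a nonzero element of $\mathcal{H}$. Let $s^pe^{\gamma s}$ be the dominant growth of $e^{\cA_us}\zeta$. By the Jordan form, $\gamma\geq0$ and
\[
s^{-p}e^{-\gamma s}e^{\cA_us}\zeta=\sum_{\re\mu=\gamma}e^{\ii s\im\mu}\zeta_\mu+o(1)\qquad(s\to\infty)\,,
\]
where the $\zeta_\mu\in\ker(\mu I-\cA_u)$ are not all zero. Let $s\to\infty$ along a sequence on which the phases converge to limits $\vartheta_\mu$. Then $\sum\vartheta_\mu\zeta_\mu\in\mathcal{H}$, that is, $f(t)=\sum\vartheta_\mu\cC V\zeta_\mu e^{\mu t}$ is hidden.

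By Lemma \ref{lem-1}, $f\neq0$. For $\mu\notin\Sigma$, the vector $V\zeta_\mu$ has the form $\col(x_\mu,0)$ with $Ax_\mu=\mu x_\mu$, so $\cC V\zeta_\mu\in E_\mu$. For $\mu\in\Sigma$ this inclusion is trivial. Thus $f$ is an oscillation, which contradicts Assumption \ref{ass-2}.

\emph{Proof of (ii).} The weights satisfy
\begin{equation}\label{weights}
\sum_{t_j\in[t,t+1]}\rho_j\leq2\,,\qquad \sum_{t_j\in[t_k-\tau,t_k]}\rho_j\geq\tau\quad(0<\tau\leq1)\,.
\end{equation}
In the first sum, the first weight is at most $1$ and the others add up to at most $1$. In the second, either some weight equals $1$, or the sum telescopes to more than $\tau$.

With $F(t):=e^{-(\cA_u+I/2)t}$, we have
\[
W(t)=F(t)^\top F(t)+\sum_{t_j\leq t}\rho_jF(t-t_j)^\top\cC_u^\top\cC_uF(t-t_j)\,.
\]
As $F$ decays exponentially, (\ref{weights}) gives the upper bound. For $t\leq\ell$ the first term gives the lower bound.

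Let $t>\ell$ and $\|\zeta\|=1$. Apply (i) to $\cT$ shifted by $t-\ell$ and to the normalized vector $e^{-\cA_u\ell}\zeta$. This gives $t_k\in[t-\ell,t]$ with $\|\cC_uF(t-t_k)\zeta\|\geq2\delta'$, where $\delta'>0$ does not depend on $t,\zeta,\cT$. By uniform continuity of $F$ there is $\tau\in(0,1]$, also independent of them, such that $\|\cC_uF(t-t_j)\zeta\|\geq\delta'$ for all $t_j\in[t_k-\tau,t_k]$. By (\ref{weights}), $\zeta^\top W(t)\zeta\geq\tau\delta'^2$. $\blacksquare$

\section{Proof of Theorem \ref{th-main}}
\label{app-C}

Necessity is Proposition \ref{prop-1}. For sufficiency, let $X=\col(x,z)$. All constants below are independent of $\cT\in\TT$.

\emph{Nominal stability.} Take the nominal plant with $w=0$ and $\nu=0$, and set $\tilde z=\col(x,0)-z$. Then $\dot{\tilde z}=\cA\tilde z$, and the innovation $\hat y_k-\cC z$ equals $\cC\tilde z$. Write $\tilde z=V\tilde z_u+\tilde z_s$ with $\tilde z_s$ in the stable spectral subspace of $\cA$. The component $\tilde z_s$ does not jump and decays exponentially. By (\ref{flow})--(\ref{jump}), the vector $\iota=W\tilde z_u$ satisfies
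\[
\dot\iota=-(I+\cA_u^\top)\iota\,,\qquad \iota^+=\iota-\rho_k\cC_u^\top\cC\tilde z_s\,.
\]
The matrix $-(I+\cA_u^\top)$ is Hurwitz, so $\iota$ decays exponentially by (\ref{weights}). By Lemma \ref{lem-2}.(ii), so does $\tilde z_u$. Finally, $\dot x=(A+BK)x-B[K\ L]\tilde z$. These estimates apply from any initial time. Hence, for some $\alpha>0$, the closed-loop transition matrix from $s$ to $t$ has norm at most $ce^{-2\alpha(t-s)}$.

\emph{Robust stability.} If terms $\xi(t)$ and $\xi_k$ are added to $\dot x$ and to $\hat y_k$ in this loop, variation of constants and Lemma \ref{lem-2}.(ii) give
\begin{equation}\label{voc}
\|X(t)\|\leq ce^{-2\alpha t}\|X(0)\|+c\int_0^te^{-2\alpha(t-s)}\|\xi(s)\|\dd s+c\sum_{t_k\leq t}\rho_ke^{-2\alpha(t-t_k)}\|\xi_k\|\,.
\end{equation}
A plant $(A',B',C')$ within distance $\kappa$ of the nominal one, with $w=0$, corresponds to $\|\xi\|\leq c\kappa\|X\|$ and $\|\xi_k\|\leq\kappa\|x(t_k)\|+\|\nu_k\|$. Let $\bar X(t)=\sup_{s\leq t}e^{-\alpha(t-s)}\|X(s)\|$. By (\ref{weights}), the last two terms of (\ref{voc}) are at most $c\kappa\bar X(t)+c\|\nu\|_\infty$. Since $e^{-\alpha(t-s)}\bar X(s)\leq\bar X(t)$ for $s\leq t$, it follows that
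\[
\bar X(t)\leq ce^{-\alpha t}\|X(0)\|+c\kappa\bar X(t)+c\|\nu\|_\infty\,.
\]
For $c\kappa\leq1/2$ we obtain
\begin{equation}\label{iss}
\|X(t)\|\leq ce^{-\alpha t}\|X(0)\|+c\|\nu\|_\infty\,.
\end{equation}

\emph{Regulation.} For such a plant and any $(P',Q')$, consider
\begin{equation}\label{regeq}
\Theta S=\Phi\Theta\,,\qquad \Pi S=A'\Pi+B'L\Theta+P'\,,\qquad C'\Pi+Q'=\Gamma\Theta\,.
\end{equation}
For any solution, $(x,\hat x,\eta)=(\Pi w,0,\Theta w)$ is a noise-free closed-loop trajectory for every $\cT$, because its innovation vanishes at all times.

The solutions of the first equation are $\Theta=\col(\Theta_0,\Theta_0S,\ldots,\Theta_0S^{d_0-1})$ with arbitrary $\Theta_0\in\mathbb{R}^{q\times d}$. The other two equations are then a square linear system in $(\Pi,\Theta_0)$. A solution for $P'=0$, $Q'=0$ gives trajectories $(\Pi e^{St}w_0,0,\Theta e^{St}w_0)$ of the unforced loop, which decay by (\ref{iss}). As $\Sigma$ lies in the closed right half-plane, this forces $\Pi=0$ and $\Theta=0$. Hence (\ref{regeq}) is solvable for all $(P',Q')$.

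The deviation $X-\col(\Pi w,0,\Theta w)$ obeys the loop with $w=0$, so it satisfies (\ref{iss}). The first $q_e$ rows of $\Gamma$ vanish, so $e=C_e'(x-\Pi w)$. This proves (\ref{estimate}), which implies (R1) and (R2). $\blacksquare$

\section{Proof of Theorem \ref{th-upper}}
\label{app-D}

\emph{Stability.} The hold adds a term of size $c\|u-v\|$ to $\xi$ in (\ref{voc}), and $\|u(s)-v(s)\|$ is at most the variation of $v$ on $(h\lfloor s/h\rfloor,s]$. Let $w=0$ and allow noise. Then $\|\dot v\|\leq c\|X\|$, and the jump of $v$ at $t_k$ is at most $c\rho_k(\|X(t_k^-)\|+\|\nu_k\|)$. For $h\leq1$, Fubini's theorem and (\ref{weights}) give
\[
\int_0^te^{-2\alpha(t-s)}\|u-v\|\dd s\leq he^{2\alpha h}\int_{(0,t]}e^{-2\alpha(t-s)}\|{\rm d}v(s)\|\leq ch\big(\bar X(t)+\|\nu\|_\infty\big)\,.
\]
Thus (\ref{iss}) remains true for small $h$ and $\kappa$.

\emph{Steady state.} Fix $\theta\in[0,1)$ and $\lambda\in\Sigma$, and let $s_k=\lambda+2\pi\ii k/h$. For $\hat x=0$ and $\eta=\eta_\lambda e^{\lambda t}$ with $\eta_\lambda\in\ker(\lambda I-\Phi)$, the held input has the Fourier expansion
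\[
u(t)=a_\lambda e^{\lambda t}+\sum_{k\neq0}\frac{\lambda}{s_k}a_\lambda e^{s_kt}\,,\qquad a_\lambda:=\Big(\int_0^1e^{-\lambda h\tau}\dd\tau\Big)L\eta_\lambda\,.
\]
For small $h$, define the $1$-periodic function
\[
\Xi_\lambda(\tau):=\sum_{k\neq0}\frac{\lambda}{s_k}(s_kI-A)^{-1}Be^{2\pi\ii k\tau}\,.
\]
The series converges absolutely and $\Xi_\lambda=O(h^2)$. We impose
\begin{equation}\label{ssh}
(\lambda I-A)\bar x_\lambda=Ba_\lambda+Pw_\lambda\,,\qquad C\bar x_\lambda+C\Xi_\lambda(\theta)a_\lambda+Qw_\lambda=\Gamma\eta_\lambda\,.
\end{equation}
This is a square linear system in $(\bar x_\lambda,\eta_\lambda)$. Its limit as $h\to0$ is nonsingular at the nominal plant, by Lemma \ref{lem-1}. For small $h$ and $\kappa$ it therefore has a unique solution, which converges as $h\to0$.

By the first equation, $x=\sum_\lambda(\bar x_\lambda+\Xi_\lambda(t/h)a_\lambda)e^{\lambda t}$, $\hat x=0$, $\eta=\sum_\lambda\eta_\lambda e^{\lambda t}$ is a real bounded solution of the flow equations. By the second, along this solution
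\begin{equation}\label{innov}
y(t)-\cC z(t)=\sum_{\lambda\in\Sigma}C\big[\Xi_\lambda(t/h)-\Xi_\lambda(\theta)\big]a_\lambda e^{\lambda t}=O(h^2)\,.
\end{equation}
Its error $e_{ss}$ consists of the first $q_e$ entries of (\ref{innov}). It is a closed-loop trajectory for the noise that cancels (\ref{innov}) at the instants $t_k$. Applying (\ref{iss}) to its difference from the actual trajectory proves (i). If $\cT\subset h(\theta+\mathbb{N})$, this noise is zero, so $e-e_{ss}\to0$ exponentially.

\emph{Expansion.} As $h\to0$, $(\bar x_\lambda,a_\lambda)$ tends to a solution $(x_\lambda,u_\lambda)$ of (\ref{ss}), and both $a_\lambda$ and $u_\lambda$ lie in $\mathcal{U}_\lambda$. Let $u_{ss}$ be the corresponding steady-state input. If $m=q_e$, then $R(\lambda)$ is nonsingular for small $\kappa$, and $u_{ss}$ is the only one. If $(A,B,C)$ is nominal, the coefficient of any other steady-state input differs from $u_\lambda$ by an element of $\mathcal{Z}_\lambda$, so by (\ref{graded}) it can lie in $\mathcal{V}_j$ only if $u_\lambda$ does. In both cases $\lambda M_ju_\lambda=0$ for $j<r$.

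For large $|s|$ we have $H(s):=C_e(sI-A)^{-1}B=\sum_{j\geq1}M_js^{-j}$. For finite $r$ this gives
\begin{equation}\label{coef}
\frac{\lambda}{s_k}H(s_k)u_\lambda=\frac{h^{r+1}}{(2\pi\ii k)^{r+1}}\lambda M_ru_\lambda+O\big(|h/k|^{r+2}\big)\,,
\end{equation}
uniformly in $k\neq0$. Hence $C_e\Xi_\lambda(\tau)u_\lambda=h^{r+1}\phi_r(\tau)\lambda M_ru_\lambda+O(h^{r+2})$. For $r=\infty$, $C_e\Xi_\lambda u_\lambda=0$.

In both cases of (ii), on the subspace $\{(x,a):a\in\mathcal{U}_\lambda,\ (\lambda I-A)x=Ba\}$ the equality $C_ex=0$ implies $a=0$. Therefore $\|a\|\leq c\|C_ex\|$ on it. Applying this to $(\bar x_\lambda-x_\lambda,a_\lambda-u_\lambda)$ and using (\ref{ssh}), we get
\[
\|a_\lambda-u_\lambda\|\leq c\|C_e\Xi_\lambda(\theta)a_\lambda\|\leq c\|C_e\Xi_\lambda(\theta)u_\lambda\|+ch^2\|a_\lambda-u_\lambda\|\,.
\]
Thus $a_\lambda-u_\lambda=O(h^{r+1})$, and $a_\lambda=u_\lambda$ if $r=\infty$. Substituting in the first $q_e$ entries of (\ref{innov}) proves (ii). $\blacksquare$

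\section{Proof of Theorem \ref{th-lower}}
\label{app-E}

Let $(x,u)$ be admissible in the definition of $\mathcal{E}(h)$, and let $E=\limsup_{t\to\infty}\|e(t)\|$. The constants below do not depend on $(x,u)$. Fix a finite set $\Sigma'\supset\Sigma$ of imaginary numbers, and put $w_\lambda=0$ for $\lambda\notin\Sigma$. By a diagonal argument there are $\tau_l\to\infty$ such that the means
\[
x[s]:=\lim_{l\to\infty}\frac1{\tau_l}\int_0^{\tau_l}x(t)e^{-st}\dd t\,,
\]
and likewise $u[s]$ and $e[s]$, exist at all points $s_k=\lambda+2\pi\ii k/h$, $\lambda\in\Sigma'$, $k\in\mathbb{Z}$. Clearly $\|e[s_k]\|\leq E$. As $x$ is bounded, integration by parts gives
\begin{equation}\label{mean0}
(\lambda I-A)x[\lambda]=Bu[\lambda]+Pw_\lambda\,,\qquad e[\lambda]=C_ex[\lambda]+Q_ew_\lambda\,.
\end{equation}
For small $h$ and $k\neq0$ we have $s_k\notin\Sigma\cup\sigma(A)\cup\{0\}$, and the same computation gives $e[s_k]=H(s_k)u[s_k]$. The integral of $s_ke^{-s_kt}$ over a hold interval does not depend on $k$, and $u$ is constant there. Hence $s_ku[s_k]=\lambda u[\lambda]$, and
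\begin{equation}\label{meank}
e[s_k]=\frac{\lambda}{s_k}H(s_k)u[\lambda]\,,\qquad k\neq0\,.
\end{equation}

\emph{Proof of (i).} Take $\Sigma'=\Sigma$. By the Cayley--Hamilton theorem, $r\leq n$ and $H(s)=\sum_{j=1}^nM_j\chi_j(s)$ with scalar functions $\chi_j(s)=s^{-j}(1+O(1/|s|))$. So (\ref{meank}) reads
\[
e[s_k]=\lambda\sum_{j=1}^n\big[(2\pi\ii k)^{-j-1}+O(h)\big]\,h^{j+1}M_ju[\lambda]\,,\qquad k=1,\ldots,n\,.
\]
The scalars in brackets form a matrix that tends to a nonsingular matrix of Vandermonde type. Therefore $h^{j+1}\|M_ju[\lambda]\|\leq cE$ for $\lambda\neq0$, $j\leq n$ and small $h$.

By the maximality of $r$, there is a nonzero $\lambda\in\Sigma$ for which the linear system formed by (\ref{ss}) and $M_1u_\lambda=\cdots=M_ru_\lambda=0$ has no solution. Its residual is then bounded below by a positive constant. By (\ref{mean0}) and the last estimate, the residual at $(x[\lambda],u[\lambda])$ is at most $cEh^{-r-1}$. This proves (i).

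\emph{Proof of (ii).} Let $g=M_r\dot u_{ss}$, which is not identically zero, and denote time averages by $\langle\cdot\rangle$. Fix $j\in\mathbb{N}$ and let $p=\|g\|^{2j}g$. This is a trigonometric polynomial with exponents in the set $\Sigma'$ of sums of $2j+1$ points of $\Sigma$. This set contains $\Sigma$, because $\Sigma=-\Sigma$. Since $R$ is nonsingular on $\Sigma'$, (\ref{mean0}) gives $u[\lambda]=u_\lambda+O(E)$, where $u_\lambda:=0$ for $\lambda\notin\Sigma$. By (\ref{meank}) and (\ref{coef}), for each fixed $k\neq0$,
\[
e[s_k]=\frac{h^{r+1}}{(2\pi\ii k)^{r+1}}\lambda M_ru_\lambda+O(h^{r+2})+O(h^2E)\,.
\]

Let $\psi$ be the difference of two $1$-periodic Fej\'er kernels of a fixed order, centered at a maximum and at a minimum of $\phi_r$. It is a trigonometric polynomial with zero mean and $\int_0^1|\psi|\leq2$. Expanding $\psi$ and $p$ and using Parseval's identity, we obtain
\[
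\lim_{l\to\infty}\frac1{\tau_l}\int_0^{\tau_l}\psi(t/h)\,p(t)^\top e(t)\dd t=h^{r+1}\langle p^\top g\rangle\int_0^1\psi\phi_r+O(h^{r+2})+O(h^2E)\,.
\]
As $\|p\|$ varies by $O(h)$ on each hold interval, the left-hand side is at most $E\,(2\langle\|p\|\rangle+O(h))$. Taking the infimum over $(x,u)$ gives
\[
\liminf_{h\to0}h^{-r-1}\mathcal{E}(h)\geq\frac{\langle\|g\|^{2j+2}\rangle}{\langle\|g\|^{2j+1}\rangle}\cdot\frac12\int_0^1\psi\phi_r\,.
\]
As the order of the kernels grows, the second factor tends to $\beta_r$, since $\phi_r$ is continuous. By H\"older's inequality the first factor is at least $\langle\|g\|^{2j+2}\rangle^{1/(2j+2)}$. This tends to $\sup_t\|g(t)\|$ as $j\to\infty$, because the almost periodic function $\|g\|$ is near its supremum on a set of positive density. This proves (\ref{constant}). $\blacksquare$

\end{document}
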